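# EXACT SPECTRAL CRITERION OF GENERALIZED SYNCHRONIZATION IN STRONGLY DRIVEN MICROWAVE OSCILLATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a criterion of generalized synchronization for the klystron generator with delayed feedback under a strong drive of short memory. It uses only the averaged output spectrum, through the dimensionless power $P$ returned to the input cavity. For $P<2$ the response converges globally to a functional of the drive. The value 2 is the exact boundary of mean-square stability and gives the critical coupling in closed form. For a broadband drive and $P$ above an explicit constant (3.82 at long delay), arbitrarily weak noise destroys the functional relation. The spectral characteristic proposed earlier for detecting the onset has no peak anywhere in this transition.

---

Generalized synchronization (GS) is the regime in which the state of a response system is a functional of the signal that drives it [1,2]. The usual tests for it are demanding at microwave frequencies. They need a second copy of the response [3], an exact replay of the drive [4], or time-resolved records of both signals [1,5]. Dmitriev *et al.* [6], who observed GS in two klystron generators, therefore proposed to locate its onset at the peak of

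$$\sigma(\varepsilon)\propto\sum_i\big[S(f_i,\varepsilon)-S(f_i,\varepsilon-\Delta\varepsilon)\big]^2 .\tag{1}$$

Here $\varepsilon$ is the coupling strength, $S(f_i,\varepsilon)$ is the averaged power of the response in the $i$th frequency bin, and the omitted factor does not depend on $\varepsilon$. The evidence for this rule is experimental and numerical. We know of no proved spectral criterion for this generator, and of no analytic threshold beyond the elementary Lipschitz bound.

In this Letter we obtain both for the response equations of Ref. [6], in the limit of a strong drive whose memory is shorter than the delay. We also prove that the rule (1) fails in this limit.

Several earlier ideas are close to ours. A rapidly oscillating delayed force was treated as noise in Ref. [7], and Budini [8] applied this ansatz to synchronization. Multiplicative noise has been used to model Lyapunov exponents of delay systems [9], and second moments of linear stochastic delay equations are known to obey renewal equations [10]. Mean-field stability thresholds are known for large driven networks [11]. Here we assume no such closure. We work with the nonlinear equations of one oscillator and identify its stability factor with a measured power.

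The response generator [6,12] is described by

$$\dot F_1+\gamma F_1=\gamma\big[(1-\varepsilon)F_2(t-1)+\varepsilon u(t)\big],\qquad \dot F_2+\gamma F_2=\omega\alpha\,G(F_1).\tag{2}$$

Here $G(z)=2J_1(|z|)z/|z|$ and $\omega=-ie^{-i\psi}$. The amplitudes $F_1$ and $F_2$ belong to the input and output cavities, $u$ is the drive, $\alpha$ is the beam current, $\gamma$ is the loss parameter and $\psi$ is the feedback phase. We allow intrinsic white noise in the first equation. It adds to $F_1$ a term $\eta n(t)$, where $n$ is an independent complex Ornstein–Uhlenbeck process of rate $\gamma$ with $\mathsf E|n|^2=1$.

Let $U(t)=\gamma\int_0^\infty e^{-\gamma x}u(t-x)\,dx$. Integration of (2) gives $F_1=\varepsilon U+w+\eta n$, where the fed-back field is

$$w(t)=\omega b\int_0^{t-1}k(t-1-s)\,G(F_1(s))\,ds+R(t),\qquad k(x)=\gamma^2xe^{-\gamma x},\quad b=\frac{(1-\varepsilon)\alpha}{\gamma}.\tag{3}$$

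The integral is absent for $t<1$. The transient $R=O((1+t)e^{-\gamma t})$ is fixed by the initial state. It vanishes for a *cold start*, in which the beam is switched on at $t=0$. Since $G$ has Lipschitz constant 1, the elementary sufficient condition for GS is $b<1$.

We take the drive in the form

$$U(t)=A\int_0^\infty a(x)\,dW(t-x)+\xi(t),\qquad \int_0^\infty|a|^2dx=1 .\tag{4}$$

The real and imaginary parts of $W$ are independent standard Wiener processes. The signal $\xi$ is independent of $W$ and may be, for example, the output of another chaotic klystron. Deterministic drives are considered at the end. Put $v=\varepsilon^2A^2$, set $a(x)=0$ for $x<0$, and define for $d\ge0$

$$C(d,\varphi)=\exp\Big[-\frac v2\int_0^1|a(x)-e^{i\varphi}a(x-d)|^2dx\Big],\qquad \bar C(d)=\frac1{2\pi}\oint C\,d\varphi ,$$

$$Q=2b^2\int_0^\infty\!\!\int_0^\infty k(x)k(x')\,\bar C(|x-x'|)\,dx\,dx' .\tag{5}$$

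Let $\delta(t)$ be the linear response of $F_1$ to a constant unit probe added to $F_1$ for $t\ge0$. We call $N(t)=\mathsf E|\delta(t)|^2$ the *mean-square gain*. Our first result holds for all parameter values.

**Theorem 1.** *Let $Q<1$. For $\eta=0$ there is a functional $\Phi(t)$ of the past of the drive such that, from every initial state, $w-\Phi\to0$ exponentially, both in mean square and almost surely. For $\eta>0$,*

$$\limsup_{t\to\infty}\big(\mathsf E|w-\Phi|^2\big)^{1/2}\le\frac{\eta\sqrt Q}{1-\sqrt Q}.$$

*Moreover, $N(t)\le(1-\sqrt Q)^{-2}$ for all $t$.*

The drive and $w$ determine $F_1$, and $F_2$ is a stable filter of $G(F_1)$. Thus the whole state is synchronized.

The main idea of our approach is that a strong drive ties $Q$ to the output spectrum $S(f,\varepsilon)$ of $F_2$. We define this spectrum by the time-averaged autocorrelation, taking any limit point of the average if there are several. The power returned to the input cavity is

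$$P_A=(1-\varepsilon)^2\int\frac{\gamma^2\,S(f,\varepsilon)}{\gamma^2+4\pi^2f^2}\,df .\tag{6}$$

It equals the time average of $\mathsf E|w|^2$.

To specify the limit, let $a(x)=r^{-1/2}a_1(x/r)$ with $r\le1/2$. The fixed pulse $a_1$ is Lipschitz on the real line, is supported in $[0,1]$, and satisfies $\int_0^x|a_1|^2\ge cx^p$ on $[0,1]$ for some $c,p>0$. A triangular pulse is an example. The rms bandwidth $\Omega\propto1/r$ is given by $\Omega^2=\int|a'|^2-|\int\bar aa'|^2$. Let $\xi$ and $\dot\xi$ be bounded.

We let $A\to\infty$, keeping fixed $\gamma$, $\psi$, $\eta$, $\varepsilon\in(0,1)$ and

$$\Lambda=\frac{\alpha^2}{\gamma A^2\Omega}.$$

The memory $r$ may decrease with $A$, at most as a power. In this limit $b\to\infty$, so the Lipschitz condition is far from satisfied. Write

$$P=\Lambda\frac{(1-\varepsilon)^2}{\varepsilon^2},\qquad \kappa(x)=\frac{4k(x)^2}{\gamma},\qquad q=\int_0^1\kappa\,dx=1-(1+2\gamma+2\gamma^2)e^{-2\gamma}.$$

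Note that $\int_0^\infty\kappa\,dx=1$.

**Theorem 2.** *For a cold start, the following hold as $A\to\infty$.*

*(i) The measured power $P_A$ tends to $P$, and the power in every frequency bin tends to that of*

$$S(f,\varepsilon)=\frac{4\gamma\Lambda}{\varepsilon^2(\gamma^2+4\pi^2f^2)} .\tag{7}$$

*(ii) $Q\to P/2$. Hence, if $P<2$, Theorem 1 applies for all large $A$.*

*(iii) Let $r$ be fixed and $\eta=0$. Then $N(t)$ tends, for each $t$, to the solution of*

$$N_\infty(t)=1+\frac P2\int_0^{t-1}\kappa(t-1-s)N_\infty(s)\,ds .\tag{8}$$

*The quantity $\sup_tN(t)$ stays bounded if and only if $P<2$.*

*(iv) Let $rA^6\to0$ and*

$$P>P_*=\frac{8(2-\sqrt3)\,e^{C_E}}{q}\approx\frac{3.82}{q},$$

*where $C_E$ is Euler's constant. There is $c_0>0$, independent of $\eta$, with the following property. For each sufficiently small $\eta>0$ and all large $A$, every functional $\Phi(t)$ of the drive satisfies*

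$$\liminf_{T\to\infty}\frac1T\int_0^T\mathsf E|w-\Phi|^2dt\ge c_0 .$$

The criterion is therefore $P_A<2$, and the critical coupling is

$$\varepsilon_c=\frac{\sqrt\Lambda}{\sqrt\Lambda+\sqrt2}=\frac{\alpha}{\alpha+A\sqrt{2\gamma\Omega}} .\tag{9}$$

For $P>2$ the gain $N_\infty$ grows at the rate $\mu$ determined by $e^{\mu}(1+\mu/2\gamma)^3=P/2$. For a broadband drive, part (iv) shows that the functional relation itself is lost below $\varepsilon_*=\sqrt\Lambda/(\sqrt\Lambda+\sqrt{P_*})$. At long delay, $\gamma\gg1$, the powers $2$ and $P_*$ differ by less than 3 dB.

Theorem 2 also tests the rule (1). By (7), the limit of $\sigma$ is proportional to $[(\varepsilon-\Delta\varepsilon)^{-2}-\varepsilon^{-2}]^2$, which decreases strictly. Take a broadband drive and any finite uniform grid in $(0,1)$ that extends beyond both ends of $[\varepsilon_*,\varepsilon_c]$. For large $A$ the response passes from no GS to global GS along this grid, while $\sigma$ decreases at every step. Moreover, varying $\Lambda$ moves the transition arbitrarily close to either end of $(0,1)$ and leaves the limiting shape of $\sigma$ unchanged. No rule based on that shape alone can locate the onset.

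Let us now prove these statements. We identify complex numbers with plane vectors, put $e_\theta=(\cos\theta,\sin\theta)$, and denote by $K$ constants independent of $A$. Write $F_1=X+y$, where

$$X=\varepsilon A\int_0^\infty a(x)\,dW(t-x),\qquad y=\varepsilon\xi+w+\eta n .$$

Let $\mathcal F_t$ be generated by the increments of $W$ up to time $t$ and by the entire paths of $\xi$ and of the intrinsic noises. Because of the delay, $y(t)$ is $\mathcal F_{t-1}$-measurable.

Bessel's integral gives $G(z)=(\pi i)^{-1}\oint e_\theta\,e^{ie_\theta\cdot z}d\theta$. We therefore consider real vectors

$$H_s=\frac1{\pi i}\oint e_\theta\,e^{ie_\theta\cdot X(s)}h_s(\theta)\,d\theta,\qquad \|h_s\|^2=\frac1{2\pi}\oint\mathsf E|h_s|^2d\theta ,$$

with $\mathcal F_{s-1}$-measurable $h_s$. Three choices are needed. A tilde marks a second response to the same drive, and $D=F_1-\tilde F_1$.

- (a) $h=e^{ie_\theta\cdot y}$ gives $H=G(F_1)$ and $\|h\|^2=1$.
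- (b) $h=e^{ie_\theta\cdot y}-e^{ie_\theta\cdot\tilde y}$ gives $H=G(F_1)-G(\tilde F_1)$ and $\|h\|^2\le\frac12\mathsf E|D|^2$.
- (c) $h=i(e_\theta\cdot\delta)e^{ie_\theta\cdot y}$ gives $H=\nabla G(F_1)\,\delta$ and $\|h\|^2=\frac12N$.

For $s'=s-d\le s$, both $h_s$ and $h_{s'}$ are known given $\mathcal F_{s-1}$. Hence

$$\mathsf E\big(H_sH_{s'}^{\mathsf T}\mid\mathcal F_{s-1}\big)=\frac1{\pi^2}\oint\!\!\oint e_\theta e_{\theta'}^{\mathsf T}\,\chi\,h_s(\theta)\overline{h_{s'}(\theta')}\,d\theta\,d\theta' ,\tag{10}$$

where $\chi=\mathsf E(e^{ie_\theta\cdot X(s)-ie_{\theta'}\cdot X(s')}\mid\mathcal F_{s-1})$. The exponent is conditionally Gaussian, so $|\chi|=C(d,\theta-\theta')$. Taking the trace and using the Cauchy–Schwarz inequality at fixed $\theta-\theta'$, we obtain

$$|\mathsf E\,H_s\cdot H_{s'}|\le4\bar C(|s-s'|)\,\|h_s\|\,\|h_{s'}\| .\tag{11}$$

*Proof of Theorem 1.* Let $\eta=0$ and $m(t)=(\mathsf E|D(t)|^2)^{1/2}$. Replacing $k(x)$ in (5) by $k(x)e^{\mu(1+x)}$ gives a number $Q_\mu$, which is still less than 1 for small $\mu\in(0,\gamma)$. Equations (3) and (11), with choice (b), give

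$$e^{\mu t}m(t)\le\sqrt{Q_\mu}\,\sup_{s\le t-1}e^{\mu s}m(s)+{\rm const}.$$

Thus $m(t)=O(e^{-\mu t})$. By (3) and the Lipschitz property of $G$, the expectation of $\sup_{[j,j+1]}|D|$ also decays exponentially in $j$. The Borel–Cantelli lemma then gives almost sure exponential convergence.

Apply the estimate to cold starts at the times $-j$ and $-j-1$. Since $G$ is bounded, the constant does not depend on $j$. These solutions therefore form a Cauchy sequence. Each is computed from the past of the drive, and their limit is the required $\Phi$.

For a noisy response and a noiseless one, (11) bounds the upper limit $E_0$ of $(\mathsf E|w-\tilde w|^2)^{1/2}$ by $\sqrt Q\,(E_0+\eta)$. Choice (c) gives $\sqrt{N(t)}\le1+\sqrt Q\,\sup_{s\le t-1}\sqrt{N(s)}$. The two remaining claims follow. ∎

For Theorem 2 we need the asymptotic form of (10). If $d\le1/2$, then $X(s)$ and $X(s')$ are independent of $\mathcal F_{s-1}$, and $\chi=C$ exactly. If $d>1/2$, then $C\le e^{-v/2}$. Likewise $|\mathsf EH_s|\le2e^{-v/2}\|h_s\|$. These exponentially small terms are negligible, because $\alpha$, $b$ and $\Omega$ grow at most as powers of $A$.

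Extend $C$ to negative $d$ by $C(-d,\varphi)=C(d,-\varphi)$. For $|d|\le1/2$ the integral in its exponent is a fixed function of $(d/r,\varphi)$, which is constant for $|d|\ge r$ and vanishes only at the origin. Its quadratic part there is $\int|d\,a'-i\varphi a|^2dx$, a form with determinant $\Omega^2>0$. By Laplace's method, the measure

$$\frac{v\Omega}{2\pi}\,C(d,\varphi)\,\mathrm dd\,\mathrm d\varphi,\qquad|d|\le1/2,\tag{12}$$

has total mass tending to 1. Its mass outside $|d|,|\varphi|\le\zeta=v^{-1/2}\ln v$ tends to 0.

Call $h$ *slow* if $\|h_s\|$ is bounded and $\|h_s-h_{s'}(\cdot+\varphi)\|\to0$ uniformly for $|s-s'|,|\varphi|\le\zeta$. For slow $h$ we may replace $(s',\theta')$ by $(s,\theta)$ in every factor of (10) except $\chi$. Let $g_1,g_2$ be real, piecewise Lipschitz, exponentially decaying weights. We obtain

$$\frac{v\Omega}4\,\mathsf E\Big[\int g_1H_s\,ds\Big]\Big[\int g_2H_s\,ds\Big]^{\mathsf T}=\int g_1g_2\,\mathsf EM_s\,ds+o(1),\qquad M_s=\frac1{2\pi}\oint e_\theta e_\theta^{\mathsf T}|h_s|^2d\theta .\tag{13}$$

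If the weights are supported in $[t_0+r,t_0+1]$, then on their support $h$ is $\mathcal F_{t_0}$-measurable and $X$ is independent of $\mathcal F_{t_0}$. In that case (13) also holds conditionally on $\mathcal F_{t_0}$, with an error that tends to zero in $L^1$.

*Proof of (i) and (ii).* We have $b^2/v\Omega=P/\gamma$ and $\int k^2=\gamma/4$. Inserting (12) into (5) gives $Q\to P/2$.

Since $k(0)=0$, the derivative $\dot w$ is given by (3) with $k'$ in place of $k$. By (11) and (12), $\mathsf E|w|^2+\mathsf E|\dot w|^2\le K$ uniformly in time. Hence $\mathsf E|y|^2\le K$, and $\mathsf E|y(s)-y(s')|^2\le K|s-s'|$ for $|s-s'|\le1$. The inequality

$$\big|e^{ie_\theta\cdot y(s)}-e^{ie_{\theta+\varphi}\cdot y(s')}\big|\le|y(s)-y(s')|+|\varphi|\,|y(s)|\tag{14}$$

now shows that choices (a) and (b) are slow, uniformly in time.

For choice (a), $M_s$ is half the identity matrix. Applying (13) to (3) gives $P_A\to P$. Applying it to $F_2=\omega\alpha\int_0^te^{-\gamma(t-s)}G\,ds$ shows that the autocorrelation at lag $d$ tends to $2\Lambda\varepsilon^{-2}e^{-\gamma|d|}$. Lévy's continuity theorem gives (7). ∎

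*Proof of (iii).* Fix a time interval $[0,T]$, on which constants may depend. The linear response satisfies

$$\delta(t)=1+\omega b\int_0^{t-1}k(t-1-s)\,\nabla G(F_1(s))\,\delta(s)\,ds .$$

Induction over unit intervals gives $|\delta|\le(1+b)^{T+1}$ and, by (11), $\mathsf E|\delta|^2+\mathsf E|\dot\delta|^2\le K$. To show that choice (c) is slow, it remains to prove $\mathsf E|\delta(s)|^2\Theta^2\to0$, where $\Theta$ is the right side of (14).

Given $\mathcal F_s$, the field $F_1(s+x)$ with $0<x\le1$ is an isotropic Gaussian vector of variance at least ${\rm const}\cdot vx^p$. Since $|G(z)|\le K(1+|z|)^{-1/2}$, there is $\rho\in(0,1/2)$ such that

$$\int_0^1\mathsf E\big(|G(F_1(s+x))|\bigm|\mathcal F_s\big)dx\le K\int_0^1(1+vx^p)^{-1/4}dx\le Kv^{-\rho}.\tag{15}$$

Let $I$ be the integral of $|G(F_1)|$ over a unit interval. Ordering the $j$ times in $I^j$ and conditioning successively, as in Khas'minskii's lemma [13], gives $\mathsf EI^j\le j!\,(Kv^{-\rho})^j$.

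For fixed $r$ we have $b=O(\sqrt v)$. Every $L^j$ norm of $w$ and $\dot w$ is therefore $O(v^{1/2-\rho})$, and every $L^j$ norm of $\Theta$ is $O(v^{-\rho}\ln v)$. Hölder's inequality yields

$$\mathsf E|\delta|^2\Theta^2\le(1+b)^{2(T+1)/j}\,(\mathsf E|\delta|^2)^{1-1/j}\,(\mathsf E\Theta^{2j})^{1/j},$$

which tends to zero for a sufficiently large fixed $j$.

Thus (13) applies, with ${\rm tr}\,\mathsf EM_s=N(s)/2$. The mean of $\delta-1$ is exponentially small. Hence $N$ satisfies (8) up to $o(1)$, and induction over unit intervals gives $N\to N_\infty$.

The kernel of the renewal equation (8) has total mass $P/2$. Its solution is unbounded for $P\ge2$, and the Laplace transform of the kernel gives the growth rate stated after (9) [14]. For $P<2$, boundedness uniformly in time follows from (ii) and Theorem 1. ∎

*Proof of (iv).* Take two cold starts with the same drive and independent intrinsic noises. Fix $t>2$. Let $\mathcal G$ be generated by $\xi$, by $W$ up to time $t-2$, and by the noises up to time $t-1$. Then

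$$D(t)=B+Y+\nu+O(br),\qquad Y=\omega b\int_{t-2+r}^{t-1}k(t-1-s)H_s\,ds ,$$

with $H$ as in choice (b). The vector $B$ is $\mathcal G$-measurable. The vector $\nu$ is the noise gained during $(t-1,t]$. It is an isotropic Gaussian vector of fixed variance, independent of the other terms. The remainder comes from $s\in[t-2,t-2+r]$, and $br=O(A\sqrt r)\to0$.

Put $L(z)=\mathsf E\ln|z+\nu|^2$. This function is bounded below and has bounded derivatives of orders one to three. By subharmonicity, $L(z)\ge\ln|z|^2$.

Given $\mathcal G$, the vector $Y$ has an exponentially small mean. It is a sum of at most $1/r$ blocks, each covering a time at most $r$ and bounded by $Kbr$. The blocks are one-dependent, meaning that groups separated by a whole block are independent. We use the following standard estimate from Stein's method [15]. If $Y_1,\dots,Y_j$ are centered, one-dependent and bounded by $\beta_0$, and $\Gamma$ is centered Gaussian with the covariance of their sum, then

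$$\Big|\mathsf EL\big(z+\textstyle\sum_iY_i\big)-\mathsf EL(z+\Gamma)\Big|\le Kj\beta_0^3\sup|\nabla^3L| .$$

To verify it, differentiate $\mathsf EL(z+\sqrt\tau\sum Y_i+\sqrt{1-\tau}\,\Gamma)$ in $\tau$. Expand the $i$th term about the sum with $Y_{i-2},\dots,Y_{i+2}$ removed. The first-order term vanishes, and the second-order terms cancel against Gaussian integration by parts. The remainder is $O(\beta_0^3)$ for each $i$.

In our case the error is $O(b^3r^2)=O(A^3\sqrt r)\to0$. By the conditional form of (13), we may take the covariance of $\Gamma$, up to the rotation $\omega$, to be

$$\Sigma=P\int_0^1\kappa(x)M_{t-1-x}\,dx .$$

Anderson's inequality [16] states that a centered Gaussian vector gives at least as much probability to a disk centered at the origin as to any translate of it. It removes $B$, and we obtain, uniformly in $t$,

$$\mathsf E\ln|D(t)|^2\ge\mathsf E\ln|\Gamma|^2-o(1).\tag{16}$$

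For choice (b), the eigenvalues of $M$ along and across $D$ are $1-J_0(|D|)\pm J_2(|D|)$. They are positive for $D\ne0$ and tend to 1 at infinity. Near zero they behave as $3|D|^2/8$ and $|D|^2/8$.

Choose $\beta>0$ with $(1-\beta)P>P_*$. There is then $Z_0>0$, depending only on $\beta$, such that the two eigenvalues are at least $3(1-\beta)Z/8$ and $(1-\beta)Z/8$, where $Z=\min(|D|^2,Z_0)$. Hence $\Sigma$ dominates a matrix whose trace is

$$V=(1-\beta)\frac P2\int_0^1\kappa(x)Z(t-1-x)\,dx$$

and whose smaller eigenvalue is at least $V/4$.

For a centered Gaussian vector with covariance eigenvalues $\lambda_1,\lambda_2$, integration in polar coordinates gives

$$\mathsf E\ln|\Gamma|^2=\ln\frac{(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2}{2}-C_E .$$

In our case this is at least $\ln[(2+\sqrt3)V/4]-C_E$. Jensen's inequality for the weight $\kappa/q$ now turns (16) into

$$\mathsf E\ln|D(t)|^2\ge\ln\frac{(1-\beta)P}{P_*}+\frac1q\int_0^1\kappa(x)\,\mathsf E\ln Z(t-1-x)\,dx-o(1).$$

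Both expectations are bounded in time, from below because of the noise. We average over $t$ and use $\ln|D|^2-\ln Z\le|D|^2/Z_0$. The lower time average of $\mathsf E|D|^2$ is then at least $Z_0\ln[(1-\beta)P/P_*]-o(1)$, and the leading term does not depend on $\eta$.

Finally, $\mathsf E|w-\tilde w|^2\ge\frac12\mathsf E|D|^2-2\eta^2$. Given the drive, $w$ and $\tilde w$ are independent and identically distributed. Therefore $\mathsf E|w-\Phi|^2\ge\frac12\mathsf E|w-\tilde w|^2$ for every functional $\Phi$ of the drive, which proves (iv). ∎

Let us comment on the mechanism behind the value 2. The bunching nonlinearity is a superposition of plane waves of unit wave number. Once the drive has randomized their phases, the tube transmits as much power through its gradient as through its output. A perturbation enters each wave only through its projection on the wave vector, which supplies the factor $1/2$.

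Ref. [6] attributed the onset of GS to a fall in the first harmonic of the bunched current. Since $P$ is the filtered mean square of that harmonic, Theorem 2 gives this explanation an exact form. The first maximum of $J_1$ lies at 1.841, so the threshold is $2/1.841^2\approx0.59$ of the input power that saturates the tube. This fraction does not depend on $\gamma$, $\psi$, $\xi$ or the pulse shape $a_1$.

It remains to ask whether the drive must be random. Replace $dW$ by pulses $\sqrt\ell\,z_j$ spaced by $\ell$, with a uniformly distributed clock phase that we include in $\mathcal F_t$. Let $z_j\in\{\pm1\pm i\}$ be the successive symbols of a four-strip baker's map. They are independent under the natural measure of the map, and the drive is now a bounded signal of a deterministic chaotic system.

The proofs used only three features of $W$: independence of its increments, the conditional characteristic functions in (10) and in the mean of $H_s$, and the bound (15). The first is unchanged. At fixed $A$, the central limit theorem makes the other two converge uniformly to their Gaussian values as $\ell\to0$. Choose $\ell=\ell(A)$ so that these errors are smaller than every power of $1/A$, and add the error to $\bar C$ in (5). Theorem 2, and with it the failure of the rule (1), then holds for this deterministic drive.

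In conclusion, we have proved that the output spectrum of a strongly driven klystron generator determines the threshold of mean-square stable GS, through the single integral (6). The peak of $\sigma$ is not a general criterion, even for this generator. Theorem 2 is asymptotic and concerns drives of short memory. It does not cover the pair of klystrons at the parameters of Ref. [6], and it does not contradict the peak observed there. In part (iv) the strong-drive limit precedes the weak-noise limit. For $2<P<P_*$ a functional relation may survive with unbounded mean-square gain, and the exact point at which it disappears remains open.

---

[1] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[2] A. A. Koronovskii, O. I. Moskalenko, and A. E. Hramov, Phys. Rev. E **84**, 037201 (2011); arXiv:1302.4066.

[3] H. D. I. Abarbanel, N. F. Rulkov, and M. M. Sushchik, Phys. Rev. E **53**, 4528 (1996).

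[4] A. Uchida, R. McAllister, and R. Roy, Phys. Rev. Lett. **93**, 244102 (2004).

[5] D. Ibáñez-Soria, J. Garcia-Ojalvo, A. Soria-Frisch, and G. Ruffini, Chaos **28**, 033118 (2018); arXiv:1710.08286.

[6] B. S. Dmitriev, A. E. Hramov, A. A. Koronovskii, A. V. Starodubov, D. I. Trubetskov, and Yu. D. Zharkov, Phys. Rev. Lett. **102**, 074101 (2009); arXiv:1302.4076.

[7] B. Dorizzi *et al.*, Phys. Rev. A **35**, 328 (1987).

[8] A. A. Budini, arXiv:0810.1237.

[9] T. Jüngling, O. D'Huys, and W. Kinzel, Phys. Rev. E **91**, 062918 (2015); see also arXiv:1210.3528.

[10] J. A. D. Appleby, X. Mao, and M. Riedle, Proc. Amer. Math. Soc. **137**, 339 (2009); J. A. D. Appleby and W. Tai, arXiv:2611.41575.

[11] L. Molgedey, J. Schuchhardt, and H. G. Schuster, Phys. Rev. Lett. **69**, 3717 (1992); J. Dong, E. Börve, M. Rafayelyan, and M. Unser, arXiv:2206.03854.

[12] A. M. Shigaev, B. S. Dmitriev, Yu. D. Zharkov, and N. M. Ryskin, IEEE Trans. Electron Devices **52**, 790 (2005).

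[13] R. Z. Khas'minskii, Theory Probab. Appl. **4**, 309 (1959).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Chap. XI.

[15] L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, *Normal Approximation by Stein's Method* (Springer, Berlin, 2011).

[16] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).
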